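\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{MainDef}{Definition}

\newcommand{\hR}{\widehat{R}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\hJ}{\widehat{J}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\hf}{\widehat{f}}
\newcommand{\hy}{\widehat{y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\IA}{\mathbb{A}}
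\newcommand{\IP}{\mathbb{P}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\Rid}{\mathrm{Rid}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Frac}{\mathrm{Frac}}
\newcommand{\car}{\mathrm{char}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\id}[1]{\langle #1\rangle}

\begin{document}

\title[Characteristic polyhedra without completion]
{Characteristic polyhedra without completion: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cossart and Schober showed that the characteristic polyhedron of an ideal in a regular local G-ring is attained without completion if the ring is Henselian, or if one of two conditions $(*)$ and $(\Pol)$ holds. We give a short proof of all three cases, by descending a single ideal from the completion. An example shows that the result fails for general regular local G-rings.
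\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Throughout, $(R,M,k)$ is a regular local ring with completion $\hR$ and regular system of parameters $(u,y)=(u_1,\dots,u_e;y_1,\dots,y_r)$, and $J\subset M$ is a non-zero ideal such that $(u)$ is a regular sequence on $R/J$. Put $R':=R/\id u$ and $J':=JR'$, and let $C\subset\IA^r_k$ be the tangent cone of $J'$. We assume that $(y)$ determines the directrix of $J'$. This means that
\[
\Dir(C)=0,
\]
so the same holds for every system $(z)$ extending $(u)$ to a regular system of parameters.

Hironaka's characteristic polyhedron $\Delta(J;u)$ \cite{H67} is the intersection of the polyhedra $\Delta(g;u;z)$ attached to all such $(z)$ and all $(u)$-standard bases $(g)$ of $J$ (see section~\ref{sec:1}). It supplies invariants for resolution of singularities in dimensions two and three \cite{CJS,CP19}. Hironaka proved that one choice of $(g;z)$ realizes the intersection, but this choice lies in $\hR$, whereas centers of blowing ups have to be defined over $R$.

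We say that $\Delta(J;u)$ is \emph{attained in $R$ by $(g;z)$} if $(u,z)$ is a regular system of parameters of $R$, the system $(g)$ is a vertex-normalized $(u)$-standard basis of $J\subset R$, and
\[
\Delta(g;u;z)=\Delta(J;u).
\]
Cossart and Piltant \cite{CP15} found such a pair when $R$ is a G-ring, $J$ is principal and $r=1$. The three theorems below are due to Cossart and Schober \cite{CS}, the first jointly with Piltant. See \cite{Sch} for a recent application. Our purpose is to give a simpler proof of them.

\begin{MainThm}\label{A}
If $R$ is a Henselian G-ring, then $\Delta(J;u)$ is attained in $R$.
\end{MainThm}

\begin{MainDef}[$*$]
Condition $(*)$ asks that
\begin{enumerate}
\item[(a)] the ridge and the directrix of $C$ have the same dimension, or
\item[(b)] $\car(k)\ge\frac12\dim(R/J)+1$.
\end{enumerate}
\end{MainDef}

\begin{MainThm}\label{B}
If $R$ is a G-ring and $(*)$ holds, then $\Delta(J;u)$ is attained in $R$.
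\end{MainThm}

\begin{MainDef}[$\Pol$]
Condition $(\Pol)$ asks that $R=S[y]_{\id{u,y}}$, where $(S,N,k)$ is a regular local G-ring with regular system of parameters $(u)$, and that $J$ have a $(u)$-standard basis $f_1,\dots,f_m\in S[y]$ such that $\deg_y(f_i)$ is the order of $f_i$ in $R'$.
\end{MainDef}

\begin{MainThm}\label{C}
If $(\Pol)$ holds, then $\Delta(J;u)$ is attained in $R$ by a pair $(g;z)$ with $z_j=y_j+\phi_j$ and $\phi_j\in N$, for $1\le j\le r$.
\end{MainThm}

The proof in \cite{CS} improves a pair $(g;z)$ step by step. Each step solves the case of an empty polyhedron in an auxiliary ring, lifts both coordinates and generators, and checks that the polyhedron has not grown elsewhere. We work instead with one ideal. If $(\hy)$ are Hironaka's formal coordinates, it is
\[
\cK:=\id{\hy}+\id{u^A\mid A\in\Delta(J;u)\cap\IZ^e}\subset\hR .
\]
Once $\cK$ is known to come from $R$, \emph{any} $z\equiv\hy \bmod M\cK$ will do, and flatness provides generators which are already normalized. Moreover, $\cK$ is an intersection of ideals, one for each inequality defining the polyhedron, and these descend independently of each other. So we need no measure of progress, no transport of standard bases, and no comparison of normalized bases. The strong normalization procedure of \cite[\S3.1]{CS} is replaced by the remark that a certain ideal is homogeneous.

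Several ingredients come from earlier work. The graded ring of a face was used for this problem in \cite{CP15}. Lemma~\ref{cone} gives a direct proof of the cases we need of two results of Hironaka, namely \cite[(2.21)]{H67} and the semicontinuity of the directrix \cite[Theorem~2.7]{CJS}. The homogenization in Lemma~\ref{apex} is taken from \cite[\S3.2]{CS}. Section~\ref{sec:4} shortens Piltant's argument in \cite[\S5]{CS} and uses near points as in \cite[\S4]{CS}. For an empty polyhedron, faithful flatness is applied to generators in \cite[\S6]{CS}.

No result of \cite{CS} is assumed. Apart from standard facts on commutative rings, standard bases and ridges, we rely on Hironaka's formal theorem (Theorem~\ref{Hironaka}) and, for Theorem~\ref{B} only, on the classical theory of near points (Theorem~\ref{near}). Both are also inputs to \cite{CS}.

Section~\ref{sec:1} contains the definitions and two lemmas on cones. Section~\ref{sec:2} reduces the descent of $\cK$ to the case of an empty polyhedron, which is settled in sections~\ref{sec:3} and~\ref{sec:4}. The three theorems follow in section~\ref{sec:5}. Section~\ref{sec:6}, which is not needed for the proof, shows that the hypotheses cannot simply be dropped. This was left open in \cite{CS}.

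\section{Hironaka's Polyhedron and Weighted Tangent Cones}\label{sec:1}

Every element of $R$ has a finite expansion $\sum c_{A,B}u^Ay^B$ with $c_{A,B}\in R^\times\cup\{0\}$. It belongs to an ideal generated by monomials in $(u,y)$ if and only if each monomial with $c_{A,B}\ne0$ is divisible by one of the generators.

An ideal of $\hR$ is \emph{extended} if it equals $\fb\hR$ for an ideal $\fb\subset R$. By flatness, extension commutes with finite intersections. Since $\hR=R+M\hR$, we have
\begin{equation}\label{approx}
\fb\hR=\fb+M\fb\hR .
\end{equation}
We write $\hJ:=J\hR$, and $u_I:=(u_i)_{i\in I}$ for $I\subset\{1,\dots,e\}$.

\subsection*{Weights}
Let $L$ be a linear form on $\IR^e$ with non-negative coefficients; we allow $L=0$. Its \emph{support} $I$ is the set of indices of its non-zero coefficients. Let $\lambda>0$, and give $u^Ay^B$ the weight $L(A)+\lambda|B|$. The monomials of weight $\ge\mu$, resp.\ $>\mu$, generate an ideal $\cF^\mu$, resp.\ $\cF^{>\mu}$. Since $(u_I,y)$ is a regular sequence, the graded ring $\gr(R)=\bigoplus_\mu\cF^\mu/\cF^{>\mu}$ is a polynomial ring:
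\[
\gr(R)=T[Y],\qquad T:=T_0[U_i\mid i\in I],\qquad T_0:=R/\id{u_I,y}.
\]
The initial forms of the elements of $J$ generate an ideal $\ini(J)\subset\gr(R)$. By flatness, $\ini(\hJ)=\ini(J)\,\gr(\hR)$. If all coefficients of $L$ are positive and $\lambda=1$, then $\gr(R)=k[U,Y]$ and we write $\ini_L$ for $\ini$.

\subsection*{Polyhedra}
Let $(f)=(f_1,\dots,f_m)$ with $f_i\notin\id u$. The image of $f_i$ in $R'$ has an order $\nu_i$ and an initial form $\ini_0(f_i)\in k[Y]$. The polyhedron $\Delta(f;u;y)$ is the convex hull of the sets
\[
\frac{A}{\nu_i-|B|}+\IR^e_{\ge0},
\]
where $u^Ay^B$ occurs in the expansion of $f_i$ and $|B|<\nu_i$. It does not contain $0$, and it is empty exactly when $f_i\in\id y^{\nu_i}$ for all $i$. For a vertex $v$, the polynomial $\ini_v(f_i)\in k[U,Y]$ is the sum of the terms $\overline{c_{A,B}}\,U^AY^B$ of $f_i$ with $|B|\le\nu_i$ and $A=(\nu_i-|B|)v$.

A system $(f)$ in $J$ is a \emph{$(u)$-standard basis} if $\nu_1\le\dots\le\nu_m$ and, for some positive $L$, we have $\ini_L(f_i)=\ini_0(f_i)$ and these forms minimally generate $\ini_L(J)$. This notion does not depend on $(y)$ \cite[Theorem~6.9]{CJS}. Such bases exist and generate $J$ \cite[(2.21.d), (2.23), (2.24)]{H67}. The forms $\ini_0(f_i)$ generate the ideal of $C$: as $(U)$ is a regular sequence on $k[U,Y]/\ini_L(J)$, passing to the graded ring commutes with reduction modulo $\id u$.

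The basis is \emph{vertex-normalized} if, for every vertex $v$ and every monomial $U^AY^B$ of $\ini_v(f_i)$, the monomial $Y^B$ is not the lexicographic leading monomial of a form in $\id{\ini_0(f_1),\dots,\ini_0(f_{i-1})}$. We only use that this is a property of the polynomials $\ini_0(f_i)$ and $\ini_v(f_i)$.

\begin{Thm}[Hironaka {\cite[(3.17), (4.5), (4.8)]{H67}}]\label{Hironaka}
Let $(f)$ be a $(u)$-standard basis of $J$. There are elements
\[
\hy_j\in y_j+\id u\hR,\qquad \hf_i\in f_i+\id{f_1,\dots,f_{i-1}}\hR
\]
such that $(\hf)$ is a $(u)$-standard basis of $\hJ$ with the same orders $\nu_i$, vertex-normalized with respect to $(u,\hy)$, and
$\Delta(\hf;u;\hy)=\Delta(\hJ;u)=\Delta(J;u)$.
\end{Thm}

\subsection*{Cones}
The \emph{ridge} of a cone $W\subset\IA^n_E$ over a field $E$ is the group scheme of translations preserving the scheme $W$. Its $E$-rational points form a vector space, the \emph{directrix} $\Dir(W)$. For a separable extension $E'/E$, algebraic or not,
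\begin{equation}\label{sep}
\Dir(W_{E'})=\Dir(W)\otimes_EE'.
\end{equation}
Indeed, the ridge is defined by additive forms $\sum a_jY_j^q$ \cite[Ch.~I, \S5]{Gi}, and the $q$-th powers of an $E$-basis of $E'$ are linearly independent over $E$.

\begin{Lem}\label{cone}
Suppose that $R$ is complete. Let $f_1,\dots,f_m\in J\setminus\id u$ be such that the $\ini_0(f_i)$ generate the ideal of $C$. Choose weights with $L>\lambda$ on $\Delta(f;u;y)$. Let $Y^B$, $B\in\cB$, be monomials forming a $k$-basis of the coordinate ring of $C$. Then:
\begin{enumerate}
\item the $F_i:=\ini(f_i)$ are forms of degree $\nu_i$ in $T_0[Y]$ and generate $\ini(J)$;
\item the $T$-module $T[Y]/\ini(J)$ is free with basis $Y^B$, $B\in\cB$;
\item the cone defined by the $F_i$ over $\Frac(T)$ has zero directrix.
\end{enumerate}
\end{Lem}

\begin{proof}
The monomials of $f_i$ with $|B|<\nu_i$ have weight $>\lambda\nu_i$. Hence $F_i\in T_0[Y]$ is a form of degree $\nu_i$, and its image in $k[Y]$ is $\ini_0(f_i)$. By a \emph{remainder} we mean a possibly infinite sum $\sum c_{A,B}u^Ay^B$ with $B\in\cB$ and $c_{A,B}\in R^\times\cup\{0\}$.

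\smallskip
(a) \emph{A remainder $\rho$ with a non-zero coefficient does not lie in $J$.}
Write $\rho=\sum_A\rho_Au^A$ with $\rho_A=\sum_Bc_{A,B}y^B$. Among the $A$ that occur, choose one with $|A|$ minimal. As $(u)$ is regular on $R/J$, we have $\gr_{\id u}(R/J)=(R'/J')[U]$. So $\rho\in J$ would force the image of $\rho_A$ into $J'$. But its initial form is a non-trivial combination of the $Y^B$, $B\in\cB$, and is not in the ideal of $C$.

\smallskip
(b) \emph{Every $h\in\cF^\mu$ equals $\sum h_if_i+\rho$, where $h_i\in\cF^{\mu-\lambda\nu_i}$ and $\rho$ is a remainder whose monomials have weight $\ge\mu$.}
Fix an integer $n>\max\nu_i$ and give $u^Ay^B$ the auxiliary degree $n|A|+|B|$. For this degree, the initial form of $f_i$ is $\ini_0(f_i)$. That of $h$ is a sum $\sum U^Ap_A(Y)$, where the $p_A$ are forms with $L(A)+\lambda\deg p_A\ge\mu$. Write homogeneously
\[
p_A=\sum_iq_{A,i}\,\ini_0(f_i)+r_A,
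\]
with $r_A$ in the span of the $Y^B$, $B\in\cB$. Lift the non-zero coefficients to $R^\times$, and subtract $\sum_Au^A\bigl(\sum_iq_{A,i}(y)f_i+r_A(y)\bigr)$ from $h$. The result lies in $\cF^\mu$ and has larger auxiliary order. Repeat this. Different steps contribute different monomials to $\rho$, and all sums converge because $R$ is complete.

\smallskip
(1) If $h\in J$ in (b), then $\rho=0$ by (a). So the class of $h$ in $\cF^\mu/\cF^{>\mu}$ lies in $\id{F_1,\dots,F_m}$.

(2) The $Y^B$, $B\in\cB$, span $T_0[Y]/\id F$ by Nakayama's lemma in each degree, so they span $T[Y]/\id F$ over $T$. A non-trivial relation of weight $\mu$ lifts to a non-zero remainder $\rho\in J+\cF^{>\mu}$ whose monomials all have weight $\mu$. By (b), there is a remainder $\rho'$ with monomials of weight $>\mu$ such that $\rho-\rho'\in J$. This contradicts (a).

(3) Localize $T$ at the ideal generated by the $U_i$ and the maximal ideal of $T_0$. Let $V\subset\Frac(T)$ be the ring of the order valuation of this regular local ring. Its residue field $k'$ is purely transcendental over $k$. Suppose that $v\neq0$ lies in the directrix. After scaling, $v\in V^r$ and its reduction $\bar v$ is non-zero. By (2), $V[Y]/\id F$ is torsion-free, so $F_i(Y+v)\in\id FV[Y]$ for all $i$. Reducing, we get $\bar v\in\Dir(C_{k'})$. This space is zero by \eqref{sep}, a contradiction.
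\end{proof}

The second lemma says that the apex of such a cone descends.

\begin{Lem}\label{apex}
Let $T_0$ be a regular local G-ring and $U$ a finite, possibly empty, set of variables. Put $T:=T_0[U]$ and $\hT:=\hT_0[U]$. Let $\fj\subset T[Z_1,\dots,Z_r]$ be an ideal and $c\in\hT^r$. Suppose that $\fj\hT[Z]$ is generated by polynomials $F_i(Z-c)$, where the $F_i$ are forms defining a cone with zero directrix over $\Frac(\hT)$. Then $c\in T^r$.
\end{Lem}

\begin{proof}
As $T_0$ is a G-ring, $E':=\Frac(\hT)$ is separable over $E:=\Frac(T)$. Homogenize the ideal $\fj E[Z]$ with a new variable $Z_0$. This commutes with field extension, so over $E'$ the resulting cone is defined by the forms $F_i(Z-cZ_0)$. Its directrix is therefore the line spanned by $(1,c)$. By \eqref{sep}, this line is defined over $E$, whence $c\in E^r$. Finally, $\hT\cap E=T$ by faithful flatness.
\end{proof}

\section{Non-empty Characteristic Polyhedron: Reduction}\label{sec:2}

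In sections~\ref{sec:2} to~\ref{sec:5}, $R$ is a G-ring; this is automatic under $(\Pol)$. We fix $(f)$, $(\hf)$ and $(\hy)$ as in Theorem~\ref{Hironaka}, taking for $(f)$ the given basis if $(\Pol)$ is assumed. Put
\[
\Delta:=\Delta(J;u),\qquad \cK:=\id\hy+\id{u^A\mid A\in\Delta\cap\IZ^e},\qquad \hP_I:=\id{u_I,\hy}\subset\hR .
\]
Let $\cI$ be the set of all $I\subset\{1,\dots,e\}$ such that $\Delta$ does not meet the subspace $\{v\mid v_i=0\text{ for }i\in I\}$.

\begin{Thm}\label{reduction}
The ideal $\cK$ contains a product of primes $\hP_I$ with $I\in\cI$. If all $\hP_I$, $I\in\cI$, are extended, then so is $\cK$.
\end{Thm}

\begin{proof}
The polyhedron $\Delta$ is cut out of $\IR^e_{\ge0}$ by finitely many inequalities $L\ge1$ with non-negative coefficients; if it is empty, take $L=0$. The support $I$ of each such $L$ belongs to $\cI$. Put
\[
\fa_\lambda=\fa_\lambda(L):=\id\hy+\id{u^A\mid L(A)\ge\lambda}\subset\hR .
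\]
Then $\cK=\bigcap_L\fa_1(L)$, and the radical of $\fa_1(L)$ is $\hP_I$. This gives the first claim. For the second, we fix $L$ and show that $\fa_1$ is extended.

Let $\lambda_1<\dots<\lambda_s=1$ be the values of $L$ on $\IZ^e_{\ge0}$ which lie strictly between $0$ and $1$, followed by $1$. The ideal $\fa_{\lambda_1}=\hP_I$ is extended. Let $\lambda<\lambda'$ be consecutive terms, and suppose that $\fa_\lambda$ is extended. We show that $\fa_{\lambda'}$ is extended.

Give $u^A\hy^B$ the weight $L(A)+\lambda|B|$, so that $\cF^\lambda=\fa_\lambda$. By \eqref{approx}, there are $z_j\in R$ with $z_j\equiv\hy_j\bmod M\cF^\lambda$. Then $(u,z)$ is a regular system of parameters of $R$, and by Nakayama's lemma it defines the same filtration of $\hR$. With $T_0:=R/\id{u_I,z}$ and the notation of Lemma~\ref{apex}, we obtain
\[
\gr(R)=T[Z]\ \subset\ \gr(\hR)=\hT[Z]=\hT[\hY].
\]
Comparing the parts of weight $\lambda$ gives
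\[
\hY=\Theta\,(Z-c),\qquad\Theta\in\mathrm{GL}_r(\hT_0),\quad c\in\hT^r\text{ of weight }\lambda .
\]
On $\Delta$ we have $L\ge1>\lambda$. By Lemma~\ref{cone}, the ideal $\ini(J)\hT[Z]=\ini(\hJ)$ is generated by forms in $\hY$, hence in $Z-c$, with zero directrix over $\Frac(\hT)$. So $c\in T^r$ by Lemma~\ref{apex}.

Lift $c$ to $\gamma\in R^r$ and $\Theta$ to $\widetilde\Theta\in\mathrm{GL}_r(\hR)$. Then $\hy\equiv\widetilde\Theta\,(z-\gamma)\bmod\cF^{>\lambda}$. With $\fb:=\id{u^A\mid L(A)>\lambda}\hR$, we have
\[
\fa_{\lambda'}=\id\hy+\fb\qquad\text{and}\qquad\cF^{>\lambda}\subset M\id\hy+\fb .
\]
By Nakayama's lemma, $\fa_{\lambda'}=\id{z-\gamma}\hR+\fb$, which is extended.
\end{proof}

The hypothesis of Theorem~\ref{reduction} only concerns empty polyhedra. To see this, let $I\in\cI$ and reduce all the data modulo $\id{u_I}$. The remaining $u_i$ form a regular sequence on $R/(J+\id{u_I})$, while $R'$, $J'$ and $C$ do not change. The images of $(f)$ and $(\hf)$ are again standard bases with respect to the remaining $u_i$, by Lemma~\ref{cone}(1) with $\lambda=1$ and large $L$. Every monomial of $\hf_i$ with $|B|<\nu_i$ lies in $\id{u_I}$, so the polyhedron of $(\hf;\hy)$ becomes empty. Each of the hypotheses of Theorems~\ref{A}, \ref{B} and~\ref{C} passes to the quotient, with $S$ replaced by $S/\id{u_I}$.

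Hence, to prove that $\cK$ is extended, \emph{it suffices to show that $\id\hy$ is extended when $\Delta=\varnothing$.}

\section{Empty Characteristic Polyhedron I: Condition $(\Pol)$}\label{sec:3}

\begin{Prop}\label{pol}
If $\Delta=\varnothing$ and $(\Pol)$ holds, then $\id\hy=\id{y-c}\hR$ for some $c_1,\dots,c_r\in N$.
\end{Prop}

\begin{proof}
The map $\hS\to\hR/\id\hy$ is onto, since both rings are complete, with residue field $k$ and maximal ideal generated by $(u)$. So there are $c_j\in N\hS$ with $w_j:=y_j-c_j\in\id\hy$. Then $\id w=\id\hy$, both being primes of height $r$, and $\hR=\hS[[w]]$.

We claim that $\fj_i:=\id{f_1,\dots,f_i}\hS[w]$ is homogeneous in $w$. Assume this for $\fj_{i-1}$, starting from $\fj_0=0$. As $\hf_i\in\id w^{\nu_i}$ and $\hR/\id w^{\nu_i}=\hS[w]/\id w^{\nu_i}$, we have
\[
f_i\in\fj_{i-1}+\id w^{\nu_i}\hS[w].
\]
Thus the homogeneous components of $f_i$ of degree $<\nu_i$ lie in $\fj_{i-1}$. By $(\Pol)$, there are none of degree $>\nu_i$. So $\fj_i$ is generated by $\fj_{i-1}$ and one form, which proves the claim.

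Being homogeneous, $\fj_m$ is the initial ideal of $\hJ=\fj_m\hR$ for the $\id w$-adic filtration. By Lemma~\ref{cone}(3) with $L=0$ and $\lambda=1$, its cone has zero directrix over $\Frac(\hS)$. Lemma~\ref{apex}, applied to $\id fS[y]$, gives $c_j\in S\cap N\hS=N$.
\end{proof}

\section{Empty Characteristic Polyhedron II: Henselian Rings and Condition $(*)$}\label{sec:4}

For a point $\xi$ of a Noetherian scheme, put $H_\xi:=\sum_n\mathrm{length}(\cO_\xi/\mathfrak m_\xi^{n+1})\,t^n$. We compare these series coefficient by coefficient. A closed subscheme $D\subset X$ is \emph{permissible} if it is regular, contains no irreducible component of $X$, and $X$ is normally flat along it.

\begin{Thm}[Bennett, Giraud, Hironaka, Mizutani, Singh]\label{near}
Let $X$ be the spectrum of a complete local ring with closed point $x$ and residue field $k$. Let $X'$ be the blowing up of $X$ along a permissible $D$, and let $x'\in X'$ be a closed point.
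\begin{enumerate}
\item If the closure of $\xi\in X'$ contains $x'$ and has dimension $d$ there, then $(1-t)^{-d}H_\xi\le H_{x'}$.
\item We have $H_{x'}\le H_x$.
\item If $H_{x'}=H_x$, then $x'\in\IP(\Rid_x(X)/T_xD)$. If in addition $\car(k)\ge\frac12\dim(X)+1$, then $x'\in\IP(\Dir_x(X)/T_xD)$.
\end{enumerate}
\end{Thm}

Here $\Rid_x$ and $\Dir_x$ refer to the tangent cone at $x$. For (1) see \cite{Be}, and for (2) see \cite[Theorem~2.10]{CJS}. The first part of (3) is \cite[Ch.~III, Corollaire~2.4]{Gi}. The second is \cite[Theorem~2.14]{CJS}, which rests on \cite{H70,Mi}.

\begin{Prop}\label{hensel}
Suppose that $\Delta=\varnothing$. If $R$ is Henselian or $(*)$ holds, then $\hP:=\id\hy$ is extended.
\end{Prop}

\begin{proof}
Put $P:=\hP\cap R\supset J$. The ideal $P\hR$ is radical because $R$ is a G-ring. We have to show that $\hP$ is its only minimal prime.

\smallskip
\emph{The prime $\hP$ is minimal over $P\hR$.}
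The closed fiber of $R_P\to\hR_{\hP}$ is regular, say of dimension $d$. Sending variables $\tau_1,\dots,\tau_d$ to lifts of its regular parameters defines a map of regular local rings $R_P[\tau]_{\id{P,\tau}}\to\hR_{\hP}$. It takes a regular system of parameters to a regular system of parameters, so it is flat \cite[Theorem~23.1]{Ma}. Up to a field extension, the tangent cone of $J\hR_{\hP}$ is therefore the product of $\IA^d$ and the tangent cone of $JR_P$. But its directrix is zero, by Lemma~\ref{cone}(3) with $L=0$ and $\lambda=1$. Hence $d=0$.

\smallskip
\emph{The Henselian case.}
The completion of an excellent Henselian local domain is a domain \cite[(18.6.12), (7.8.3)(vii)]{EGA}. Applied to $R/P$, this shows that $P\hR$ is prime.

\smallskip
\emph{The case $(*)$.}
Let $\hX:=\Spec(\hR/\hJ)$, with closed point $x$, and let $D:=V(\hP)$. Apply Lemma~\ref{cone} with $\lambda=1$, once for $L=0$ and once for $L(v)=v_1+\dots+v_e$. It shows that $\hX$ is normally flat along $D$, that the tangent cone of $\hX$ at $x$ is $T_xD\times C$, and that
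\[
H_x=(1-t)^{-e}H_{\hP}.
\]

Suppose that $Q\ne\hP$ is another minimal prime of $P\hR$. By going down, $Q\cap R=P$. Both $\hR_Q$ and $\hR_{\hP}$ are flat over $R_P$, with maximal ideal generated by $P$. So $Q$ has height $r$, we have $\dim(\hR/Q)=e$, and $H_Q=H_{\hP}$ on $\hX$.

The subscheme $D$ is permissible. Indeed, if it were a component of $\hX$, normal flatness would make $\hP$ nilpotent on $\hX$, whereas $Q\notin D$. Blow up $D$. The point $Q$ lifts to a point with the same local ring. Choose a closed point $x'$ in its closure. By the dimension formula, this closure has dimension $e$ at $x'$. Theorem~\ref{near} gives
\[
H_x=(1-t)^{-e}H_Q\le H_{x'}\le H_x .
\]
Consequently $x'\in\IP(\Rid(C))$, which is empty under $(*)$(a). Under $(*)$(b) we get $x'\in\IP(\Dir(C))$, which is empty too. So $Q$ does not exist.
\end{proof}

\section{Finding Coordinates and Generators}\label{sec:5}

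We return to an arbitrary $\Delta$.

\begin{Prop}\label{generators}
Let $z_1,\dots,z_r\in R$ satisfy $z_j\equiv\hy_j\bmod M\cK$. Then there is a system $(g)$ such that $\Delta$ is attained in $R$ by $(g;z)$.
\end{Prop}

\begin{proof}
Since $M\cK\subset M^2\hR$, the system $(u,z)$ is a regular system of parameters. For an integer $b\ge0$, put
\[
\Gamma_b:=\{(A,B)\in\IZ^{e+r}_{\ge0}\mid |B|\ge b\ \text{ or }\ A\in(b-|B|)\Delta\},
\]
and let $\cK_b\subset\hR$ be generated by the $u^A\hy^B$ with $(A,B)\in\Gamma_b$ (cf.\ \cite[(2.6)]{H67}). Then $\cK_1=\cK$ and $\hf_i\in\cK_{\nu_i}$. As $\Delta$ is convex and stable under adding $\IR^e_{\ge0}$, the ideals $\cK_b$ decrease and $\cK_a\cK_b\subset\cK_{a+b}$. It follows that $z^B\equiv\hy^B\bmod M\cK_{|B|}$, and then
\[
u^Az^B\equiv u^A\hy^B\mod M\cK_b\qquad\text{for }(A,B)\in\Gamma_b .
\]
By Nakayama's lemma, these $u^Az^B$ generate $\cK_b$. So $\cK_b$ is extended, and so is $\hJ\cap\cK_b$. By \eqref{approx}, there are
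\[
g_i\in J\quad\text{with}\quad g_i\equiv\hf_i\mod M\cK_{\nu_i}.
\]

We check that $(g;z)$ has the required properties. The $k$-vector space $\cK_b/M\cK_b$ has as a basis the classes $u^Az^B\equiv u^A\hy^B$, where $(A,B)$ is minimal in $\Gamma_b$ for the componentwise order. So the expansion of $g_i$ in $(u,z)$ involves only exponents in $\Gamma_{\nu_i}$. At the minimal ones, its coefficients agree modulo $M$ with those of $\hf_i$ in $(u,\hy)$.

The exponents occurring in $\ini_0(\hf_i)$ are minimal, since $0\notin\Delta$. So are those occurring in $\ini_v(\hf_i)$, for a vertex $v$ of $\Delta$. Indeed, take a positive $L$ with $L\ge1$ on $\Delta$ and $L(v)=1$; these exponents minimize $L(A)+|B|$ on $\Gamma_{\nu_i}$. Identifying $Z$ with $\hY$, we conclude that
\[
\ini_0(g_i)=\ini_0(\hf_i)\qquad\text{and}\qquad\ini_v(g_i)=\ini_v(\hf_i).
\]
Thus $\Delta(g;u;z)$ lies in $\Delta$ and contains its vertices, so it equals $\Delta$. Moreover, $(g)$ is vertex-normalized.

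Finally, let $L$ be a positive form exhibiting $(\hf)$ as a $(u)$-standard basis. Then $L>1$ on $\Delta$, so $\ini_L(g_i)=\ini_0(g_i)$. The elements of $M\cK$ have weight $>1$, so $(z)$ and $(\hy)$ define the same filtration and have the same initial forms. Hence the $\ini_0(g_i)$ minimally generate $\ini_L(\hJ)=\ini_L(J)$, and $(g)$ is a $(u)$-standard basis of $J$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{A}, \ref{B} and~\ref{C}]
By section~\ref{sec:2} and Propositions~\ref{pol} and~\ref{hensel}, we have $\cK=\fb\hR$ for an ideal $\fb\subset R$. By \eqref{approx}, there are $z_j\in R$ with $z_j\equiv\hy_j\bmod M\cK$. Proposition~\ref{generators} now gives Theorems~\ref{A} and~\ref{B}.

Assume $(\Pol)$. For $I\in\cI$, Proposition~\ref{pol} shows that $R/(\hP_I\cap R)=S/\id{u_I}$. As $\fb$ contains a product of the primes $\hP_I\cap R$, the ring $R/\fb$ is finite over $S$. Since $\fb+NR=M$, Nakayama's lemma gives $R=S+\fb$, and so $NR\subset N+M\fb$. Now $\hy_j\equiv y_j\bmod N\hR$, whence
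\[
z_j-y_j\in(N\hR+M\cK)\cap R=NR+M\fb\subset N+M\fb .
\]
After changing $z_j$ by an element of $M\fb$, we have $z_j-y_j\in N$. Proposition~\ref{generators} still applies, and Theorem~\ref{C} follows.
\end{proof}

\section{On the General Case: A Counterexample}\label{sec:6}

In Proposition~\ref{hensel}, the additional hypotheses only serve to exclude a second branch $Q$ of $V(P)$. We show that such a branch can occur. The construction uses Hironaka's quadric \cite[Theorem~3]{H70}, which serves in \cite[\S7]{CS} to produce a reducible Hilbert--Samuel locus. Here the two components will be formal branches of one irreducible curve.

\begin{Prop}\label{example}
Let $k:=\mathbb F_2(\alpha,\beta)$. There are $R$, $J$ and $(u)$ as in the introduction, with $R$ essentially of finite type over $k$, $J$ principal, $e=1$ and $r=4$, such that $\Delta(J;u)$ is empty and is not attained in $R$.
\end{Prop}

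\begin{proof}
The integral plane curve $s^2+\alpha=(t^2+\beta)(t+\alpha/\beta)$ is regular at the closed points $a=\id{s,t}$ and $b=\id{s^2+\alpha,\,t^2+\beta}$. The first is rational, and the residue field of the second has the $k$-basis $1,s,t,st$. Let $\cO$ be the semilocal ring of the curve at $\{a,b\}$, and $\fr$ its radical. Gluing $a$ and $b$ to one rational point gives the local domain $k+\fr$. It is essentially of finite type over $k$, of embedding dimension $\dim_k\fr/\fr^2=5$. Write it as $R/P$, with $R$ regular local of dimension $5$ and essentially of finite type over $k$.

We have $\hR/P\hR=k+\fr\widehat\cO\subset\widehat\cO_a\times\widehat\cO_b$. So $P\hR=\hP\cap Q$, where $\hP\neq Q$ are the kernels of the maps to $\widehat\cO_a$ and $\widehat\cO_b$. Let $\pi_a$ and $\pi_b$ be uniformizers. Choose elements of $\hR$ with the following images:
\begin{gather*}
\widehat u\mapsto(\pi_a,0),\qquad \widetilde\alpha\mapsto(\alpha,s^2),\qquad\widetilde\beta\mapsto(\beta,t^2),\\
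\hy_1\mapsto(0,st\pi_b),\quad\hy_2\mapsto(0,t\pi_b),\quad\hy_3\mapsto(0,s\pi_b),\quad\hy_4\mapsto(0,\pi_b).
\end{gather*}
Then $(\widehat u,\hy)$ is a regular system of parameters and $\hP=\id\hy$. Choose $(u,y)$ in $R$ congruent to it modulo $M^2\hR$. The element
$h:=\hy_1^2+\widetilde\alpha\hy_2^2+\widetilde\beta\hy_3^2+\widetilde\alpha\widetilde\beta\hy_4^2$
satisfies
\[
\hy_4^2\,h=(\hy_1\hy_4+\hy_2\hy_3)^2+(\hy_2^2+\widetilde\beta\hy_4^2)(\hy_3^2+\widetilde\alpha\hy_4^2).
\]
The three expressions in parentheses lie in $Q$, and $\hy_4\notin Q$. So $h$ lies in the symbolic square $Q^{(2)}$. By flatness, $\hP^2\cap Q^{(2)}=P^{(2)}\hR$. By \eqref{approx}, there is an $f\in P^{(2)}\subset\hP^2$ with $f\equiv h\bmod M\hP^2$. Its initial form is
\[
F=Y_1^2+\alpha Y_2^2+\beta Y_3^2+\alpha\beta Y_4^2 .
\]
Since $1,\alpha,\beta,\alpha\beta$ are linearly independent over $k^2$, the form $F$ has no non-trivial zero in $k^4$. In particular, its directrix is zero. As $u$ does not divide $f$, the ideal $J:=\id f$ satisfies our standing assumptions. From $f\in\id\hy^2$ we get $\Delta(J;u)=\Delta(\hJ;u)=\varnothing$.

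Suppose that this polyhedron is attained in $R$ by $(g;z)$. Then $f\in\id z$, so $f$ vanishes in $\hR/\id z\hR=k[[u]]$. Write $f$ as a quadratic form in $(\hy)$ with coefficients in $\hR$; it reduces to $F$. If the images of the $\hy_j$ in $k[[u]]$ were not all zero, dividing them by their greatest common power of $u$ would yield a non-trivial zero of $F$ in $k^4$. Hence $\hP\subset\id z\hR$, and equality holds by comparing heights. Thus $P=\hP\cap R=\id z$ and $P\hR=\hP$, which contradicts $Q\ne\hP$.
\end{proof}

In this example $\dim(R/J)=4$. So the approach suggested in \cite[\S7]{CS} for dimension at most five cannot succeed without further hypotheses.

\end{document}
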